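\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Singular Values of the Brownian Signature]{Singular Values of the Signature of High-Dimensional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We arrange in a matrix the iterated integrals of any fixed order of a $d$-dimensional Brownian motion, or of a fractional Brownian motion with $H>\frac12$, and determine up to constant factors all but an arbitrarily small fraction of its singular values. They follow a power law whose exponent changes at the indices $d,d^2,d^3,\ldots$. This answers a question of Dela Cruz and Oberhauser. We also find the optimal rate of approximation of Brownian iterated integrals by tensors of low rank.
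\end{abstract}
\maketitle

\section{Introduction}

Let $B=(B^1,\ldots,B^d)$ have independent coordinates, each a fractional Brownian motion on $[0,1]$ of Hurst parameter $\frac12\le H<1$, and let
\[
S^m:=\int_{0<t_1<\cdots<t_m<1}dB_{t_1}\otimes\cdots\otimes dB_{t_m}\in(\reals^d)^{\otimes m}
\]
be the $m$-th level of its signature. The integral is that of Stratonovich for Brownian motion ($H=\frac12$), and that of Young otherwise. The entries of $S^m$ are indexed by words of $m$ letters from $\{1,\ldots,d\}$. Write $m=k+l$ with $k,l\ge1$. Taking the first $k$ letters as a row index and the last $l$ as a column index gives a $d^k\times d^l$ matrix $M$, the \emph{flattening} of $S^m$. Its rank is at most $d^\kappa$, where $\kappa:=\min(k,l)$. We denote its singular values by $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, and put
\begin{equation}\label{e.w}
w(r):=\prod_{j=0}^{\kappa-1}\min\left(1,\frac{d^j}{r}\right)^{2H},\qquad W(r):=d^{m/2}w(r).
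\end{equation}

Our main theorem says that $W$ describes the singular spectrum.

\begin{theorem}\label{mainresult}
Let $0<\eps<1$. There are constants $c,C>0$, depending only on $H$, $m$ and $\eps$, such that with probability at least $1-Cd^{-c}$,
\begin{align*}
\sigma_r(M)&\le C\,W(r)\qquad\text{for all }r\ge1,\\
\sigma_r(M)&\ge c\,W(r)\qquad\text{for all }1\le r\le(1-\eps)d^\kappa.
\end{align*}
\end{theorem}

For Brownian motion, then, $d^{-m/2}\sigma_r(M)$ is of order $1/r$ up to $r=d$, of order $d/r^2$ up to $r=d^2$, of order $d^3/r^3$ up to $r=d^3$, and so on. When $k=l$, a typical singular value is of order $d^{-k(k-1)/2}$, whereas it would be of order $d^{k/2}$ if the entries were independent.

Flattenings govern approximation in the tensor train format \cite{oseledets}. For ordinary tensor rank we have the following, in which $e_r(T)$ is the Euclidean distance from a tensor $T$ to the set of sums of $r$ tensors of the form $x_1\otimes\cdots\otimes x_m$.

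\begin{theorem}\label{t.rank}
Let $H=\frac12$, $m\ge2$ and $\nu:=\lfloor m/2\rfloor$. There are $c,C>0$, depending only on $m$, such that for $2\le r\le cd$,
\[
c\,\frac{(\log r)^{\nu-1}}{\sqrt r}\le d^{-m/2}\,\E\,e_r(S^m)\le C\,\frac{(\log r)^{\nu-1}}{\sqrt r}.
\]
\end{theorem}

Interest in these questions comes from the use of signatures as features of sequential data. The tensor $S^m$ has $d^m$ entries, and practical methods depend on low-rank approximation or dimension reduction; examples may be found in \cite{kiraly}, \cite{toth} and \cite{bayer}.

The second level is well understood. Dela Cruz and Oberhauser \cite{delacruz} found the joint density of the singular values of the matrix of L\'evy areas of Brownian motion, which differs from $S^2$ by a matrix of rank one. They showed that the largest are of order $d$ and that the empirical distribution tends to an absolute Cauchy law; see also \cite{zhao} for related work on L\'evy area. In Section 6.2 of \cite{delacruz} they ask how the singular spectrum behaves in degrees higher than two, and whether there are algebraic reasons for low-rank structure which apply to other processes. Theorem~\ref{mainresult} answers the first question up to constants, and Proposition~\ref{p.top} identifies the limits of the largest singular values. Corollary~\ref{c.other} and Proposition~\ref{p.boxes} address the second question.

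At higher levels, earlier work concerns exact decompositions for piecewise linear paths. Galuppi and Santarsiero \cite{galuppi} bound the tensor rank in terms of the number of segments and propose the study of tensor train rank, and Shmelev and Salvi \cite{shmelev} give explicit matrix factorizations. We know of no previous determination of the decay of the singular values for any $m\ge3$. We do not obtain a limiting law for the bulk of the spectrum or lower bounds for the last $\eps d^\kappa$ singular values, and we do not treat $H<\frac12$.

The analysis in \cite{delacruz} starts from L\'evy's formula, for which no substitute is available when $m\ge3$. We establish instead the following two facts.
\begin{enumerate}
\item[1.] Up to a matrix of rank $O(r)$, only those times contribute to $M$ for which $t_{k-j}$ and $t_{k+1+j}$ are within $d^j/r$ of each other for every $j$.
\item[2.] The minors of $M$ are, in logarithmic mean, almost as large as those given by the complexification of any Gaussian summand of $B$.
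\end{enumerate}
The first fact is Lemma~\ref{l.rank}, and it leads to the upper bound. The second is Lemma~\ref{l.compare}. We apply it in Proposition~\ref{p.loops} to a summand made of nested commutator loops, and a variance estimate then gives the lower bound.

\section{Background}

Constants $c,C>0$ may change from line to line. They never depend on $d$ or $r$, and we may assume throughout that $d$ is large.

\subsection{Signatures}

We write $S^n(J)$ for the $n$-fold iterated integral of a path over an interval $J$. Chen's identity \cite{chen} states that the series $1+S^1(J)+S^2(J)+\cdots$ is multiplicative under concatenation of intervals. The iterated integrals of $B$ are the limits in probability of those of its dyadic piecewise linear interpolations; see \cite{friz_victoir}. In particular, the entries of $S^m$ lie in the Wiener chaoses of order at most $m$, and the entry indexed by a word depends only on the coordinates of $B$ named in that word.

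If a random vector $\Phi$ has its entries in these chaoses, then for any norm and any $p<\infty$ we have (Section 3.2 of \cite{delapena})
\begin{equation}\label{e.hyper}
\big(\E\|\Phi\|^p\big)^{1/p}\le C(m,p)\,\E\|\Phi\|.
\end{equation}

Let $\|\cdot\|_\wedge$ be the projective tensor norm over Euclidean $\reals^d$, and let $[x]_{\alpha;J}$ be the $\alpha$-H\"older seminorm of a path $x$ on $J$. For $\alpha>\frac12$, Young's inequality in Banach spaces gives (see Chapter 3 of \cite{lyons_qian})
\begin{equation}\label{e.young}
\|S^n(J)\|_\wedge\le C(n,\alpha)\big([x]_{\alpha;J}|J|^\alpha\big)^n.
\end{equation}

\subsection{Integrals over Grid Sets}

Let $\Delta:=\{0\le t_1<\cdots<t_m<1\}$, and divide $[0,1)$ into half-open dyadic cells of equal length. We call $A\subset\Delta$ a \emph{grid set} if membership in $A$ depends only on the cells containing $t_1,\ldots,t_m$. If $A$ is defined by placing $n_1,n_2,\ldots$ of the variables in cells $J_1<J_2<\cdots$, we put
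\begin{equation}\label{e.product}
S_A:=S^{n_1}(J_1)\otimes S^{n_2}(J_2)\otimes\cdots,
\end{equation}
and we extend this definition additively to all grid sets. By Chen's identity, \eqref{e.product} remains true when the $J_s$ are intervals made of several cells; thus $S_\Delta=S^m$. If $A=A'\times A''$, and a grid point separates the variables of $A'$ from those of $A''$, then $S_A=S_{A'}\otimes S_{A''}$.

The same rules hold for the iterated It\^o integrals $I_A(U)$ of a continuous martingale $U$ in $\reals^d$. We call $U$ \emph{normalized} if $\sum_a d\langle U^a\rangle_t\le dt$. In that case, $m$ applications of It\^o's isometry give
\begin{equation}\label{e.ito}
\E|I_A(U)|^2\le\vol(A).
\end{equation}

Suppose now that $H=\frac12$. Let $\pi$ range over the subsets of $\{1,\ldots,m-1\}$ with no two consecutive elements. Obtain $f_\pi$ from $\mathbf 1_A$ by setting $t_{i+1}=t_i$ and integrating over $t_i$, for each $i\in\pi$. This is a function of the remaining $m-2|\pi|$ variables, and a constant if none remain. Then
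\begin{equation}\label{e.strat}
S_A=\sum_\pi2^{-|\pi|}I_{A,\pi},\qquad\E|I_{A,\pi}|^2=d^{m-|\pi|}\|f_\pi\|_{L^2}^2.
\end{equation}
Here $I_{A,\pi}$ is the iterated It\^o integral of $f_\pi$ with an identity matrix inserted at positions $i,i+1$ for each $i\in\pi$. Formula \eqref{e.strat} follows by applying the conversion from Stratonovich to It\^o integrals \cite{benarous} on each cell and multiplying. Since $I_{A,\emptyset}=I_A(B)$, it implies
\begin{equation}\label{e.stratito}
\E|S^m-I_\Delta(B)|^2\le Cd^{m-1}.
\end{equation}

\subsection{Singular Values}

A reference for the following facts is \cite{bhatia}. Singular values do not increase on passing to a submatrix, and
\begin{equation}\label{e.weyl}
\sigma_{j+n}(N+N')\le\sigma_j(N)\qquad\text{if }\operatorname{rank}N'\le n.
\end{equation}
Writing $s(\Xi):=\min_{|z|=1}|\Xi z|$, we have
\begin{equation}\label{e.smin}
\sigma_j(\Xi_1N\Xi_2^{T})\ge s(\Xi_1)\,s(\Xi_2)\,\sigma_j(N).
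\end{equation}
We let $\|N\|_q$ be the $\ell^q$ norm of the singular values, so that $\sigma_r(N)\le r^{-1/q}\|N\|_q$. The norm $\|\cdot\|_1$ of a flattening is at most the projective norm of the tensor.

For $\tau>0$, define
\[
F_\tau(N):=\sum_j\log\left(1+\frac{\sigma_j(N)^2}{\tau^2}\right)=\log\det\left(I+\tau^{-2}N^*N\right).
\]
Positive semidefinite matrices satisfy $\det(I+P+Q)\le\det(I+P)\det(I+Q)$. Hence deleting a block $N'$ of rows, or of columns, lowers $F_\tau(N)$ by an amount between $0$ and $F_\tau(N')$.

\section{Proof of Theorem \ref{mainresult}}

It follows from \eqref{e.w} that for all $j,r\ge1$,
\begin{equation}\label{e.regular}
W(j)\le g(j/r)\,W(r),\qquad\text{where }g(x):=\max(x^{-m},x^{-1}).
\end{equation}

\subsection{The Upper Bound}

Fix an integer $1\le r\le d^\kappa$. For $j\ge0$, let $\delta_j$ be the largest power of two not exceeding $\min(1,d^j/r)$. For $1\le i\le m-1$ put $\eta_i:=\delta_{|i-k|}$, and let $E_i$ be the condition that $t_i$ and $t_{i+1}$ lie in the same dyadic interval of length $\eta_i$. The points of $\Delta$ satisfying all these conditions form a grid set $A$ for cells of length $\delta_0$. Let $R$ be the flattening of $S_A$. When $r=1$ we have $R=M$.

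\begin{lemma}\label{l.rank}
The rank of $M-R$ is at most $2mr$.
\end{lemma}

\begin{proof}
Order the conditions by increasing $|i-k|$, breaking ties arbitrarily. Let $A_i$ be the set on which $E_i$ is the first to fail, so that the $A_i$ partition $\Delta\setminus A$. Write $j=|i-k|$. If $d^j\ge r$, then $\eta_i=1$ and $A_i$ is empty. Otherwise $\eta_i>d^j/2r$.

Suppose that $i\le k$. The conditions preceding $E_i$ involve only $t_{i+1},\ldots,t_m$. Split $A_i$ according to the dyadic interval $J$ of length $\eta_i$ which contains $t_{i+1}$. Each part is the product of $\{t_1<\cdots<t_i<\inf J\}$ with a set in the other variables. Its integral is thus of the form $x\otimes y$ with $x\in(\reals^d)^{\otimes i}$, and the flattening of such a tensor has rank at most $d^j$. If $i>k$, the preceding conditions involve only $t_1,\ldots,t_i$, and we argue in the same way with the interval containing $t_i$. In both cases $A_i$ contributes rank at most $d^j/\eta_i\le2r$.
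\end{proof}

\begin{proposition}\label{p.remainder}
Let $q=2$ if $H=\frac12$, and $q=1$ if $H>\frac12$. Then
\[
\E\|R\|_q\le Cr^{1/q}W(r),\qquad\prob\left(\|R\|_q>Cr^{1/q}W(r)\right)\le\frac Cd.
\]
\end{proposition}

\begin{proof}
First let $H=\frac12$. Put $t_0:=0$ and $\eta_0:=1$. We have $\eta_{i-1}\le2d\,\eta_i$ for $1\le i\le m-1$; for $i=1$ this uses $r\le d^k$. On $A$ we have $0\le t_{i+1}-t_i\le\eta_i$ for every $i$. Therefore, with $i$ running through $\{1,\ldots,m-1\}$,
\[
\|f_\pi\|_{L^1}\le\prod_{i\notin\pi}\eta_i,\qquad
\|f_\pi\|_{L^\infty}\le\prod_{i\in\pi}\eta_{i-1}\le(2d)^{|\pi|}\prod_{i\in\pi}\eta_i.
\]
The product of these bounds dominates $\|f_\pi\|_{L^2}^2$, and \eqref{e.strat} gives
\[
\E\|R\|_2^2\le Cd^m\prod_{i=1}^{m-1}\eta_i\le Cr\,W(r)^2.
\]
Write $\|R\|_2^2=\sum_uR_u^2$, the sum being over words. Entries whose words share no letter are independent. By \eqref{e.hyper} and the symmetry among the letters,
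\[
\Var\|R\|_2^2\le C\sum_{a=1}^d\Big(\sum_{u\ni a}\E R_u^2\Big)^2\le\frac Cd\big(\E\|R\|_2^2\big)^2.
\]
Chebyshev's inequality completes this case.

Now let $H>\frac12$, and fix $\alpha\in(\frac12,H)$. Let $\Theta$ be the maximum of $|J|^{\alpha-H}[B]_{\alpha;J}$ over intervals $J$ made of cells. For a cell $I$, let $I^{(j)}$ be the dyadic interval of length $\delta_j$ containing it. Then $A$ is the disjoint union of at most $2r$ sets
\[
A_I:=\{t\in\Delta:\ t_{k-j}\in I^{(j)}\ (0\le j<k),\ \ t_{k+1+j}\in I^{(j)}\ (0\le j<l)\}.
\]
The endpoints of the $I^{(j)}$ cut $[0,1)$ into a bounded number of pieces. We split $A_I$ according to the piece containing each variable; the pieces containing $t_{k-j}$ and $t_{k+1+j}$ have length at most $\delta_j$. By \eqref{e.product} and \eqref{e.young},
\begin{equation}\label{e.nuclear}
\|R\|_1\le\sum_I\|S_{A_I}\|_\wedge\le Cr\,\Theta^m\prod_{j<k}\delta_j^H\prod_{j<l}\delta_j^H\le Cr\,\Theta^mw(r).
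\end{equation}
By scaling, $\Theta$ is a maximum of at most $Cd^{2\kappa}$ variables with the law of $[B]_{\alpha;[0,1]}$. Since $[B]_{\alpha;[0,1]}^2\le\sum_a[B^a]_{\alpha;[0,1]}^2$, Fernique's theorem gives $\E e^{c\Theta^2}\le Cd^{2\kappa}C^d$. Thus $\prob(\Theta^2>Cd+x)\le e^{-d-cx}$ for $x\ge0$, and both claims follow.
\end{proof}

Let $M_{i,a}$ be the submatrix of $M$ formed by the words with letter $a$ in position $i$. It is a block of rows if $i\le k$, and a block of columns otherwise.

\begin{corollary}\label{c.upper}
With probability at least $1-Cd^{-1}\log d$, we have $\sigma_j(M)\le CW(j)$ for all $j$. Moreover, for $1\le p<\infty$,
\[
\|\sigma_j(M)\|_{L^p}\le C_pW(j),\qquad\|\sigma_j(M_{i,a})\|_{L^p}\le C_p\,d^{-1/2}W(j).
\]
\end{corollary}

\begin{proof}
We may assume that $j\le d^\kappa$. Let $r\ge1$ be the largest power of two with $(2m+1)r\le j$, or $r=1$ if $j\le2m$. By Lemma~\ref{l.rank} and \eqref{e.weyl},
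\[
\sigma_j(M)\le r^{-1/q}\|R\|_q,\qquad\sigma_j(M_{i,a})\le r^{-1/q}\|R_{i,a}\|_q.
\]
Also $W(r)\le CW(j)$, and only $O(\log d)$ values of $r$ occur. The claims about $M$ now follow from Proposition~\ref{p.remainder} and \eqref{e.hyper}.

If $i\le k$, then $R^TR=\sum_aR_{i,a}^TR_{i,a}$. The function $P\mapsto(\operatorname{tr}P^{q/2})^{1/q}$ is concave on positive semidefinite matrices for $q=1,2$, and so $\sum_a\|R_{i,a}\|_q\le\sqrt d\,\|R\|_q$. By transposition the same holds for $i>k$. The $d$ summands have the same law, whence $\E\|R_{i,a}\|_q\le d^{-1/2}\E\|R\|_q$. We conclude by \eqref{e.hyper}.
\end{proof}

Lemma~\ref{l.rank} uses nothing but Chen's identity, so the upper bound extends to other paths.

\begin{corollary}\label{c.other}
\mbox{}
\begin{enumerate}
\item Let $M(x)$ be the flattening for an $\alpha$-H\"older path $x$ in $\reals^d$, where $\frac12<\alpha\le1$. Then for all $r$,
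\[
\sigma_r(M(x))\le C(m,\alpha)\,[x]_{\alpha;[0,1]}^m\prod_{j<\kappa}\min(1,d^j/r)^{2\alpha}.
\]
\item Let $N$ be the flattening of $I_\Delta(U)$ for a normalized martingale $U$. Then $\|\sigma_r(N)\|_{L^2}\le C(m)\prod_{j<\kappa}\min(1,d^j/r)$ for all $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Repeat the first paragraph of the preceding proof. For (1), bound the remainder by \eqref{e.nuclear}, with $\alpha$ in place of $H$ and $[x]_{\alpha;[0,1]}$ in place of $\Theta$. For (2), use \eqref{e.ito} and $\vol(A)\le\prod_i\eta_i$.
\end{proof}

\subsection{Comparison with a Complex Gaussian Path}

Let $X$ be a finite linear combination of smooth deterministic functions, with jointly Gaussian centered coefficients in $\reals^d$. We call $X$ a \emph{summand} of $B$ if $X+Y$ has the law of $B$ for some continuous process $Y$ independent of $X$. Its \emph{complexification} is $Z:=X'-\mathrm iX''$, where $X'$ and $X''$ are independent copies of $X$. We write $M(Z)$ for the flattening of the $m$-fold iterated integral of this smooth path in $\mathbb C^d$.

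The next lemma combines Jensen's formula with the Gaussian rotation of Maurey and Pisier \cite{pisier}. For an earlier use of complex Gaussian variables to bound polynomials from below, see \cite{arias}.

\begin{lemma}\label{l.compare}
Let $Z$ be the complexification of a summand of $B$. For $r\le d^\kappa$ and $s,\tau>0$,
\[
\E F_\tau(M)\ge2r\,\prob\big(\sigma_r(M(Z))\ge s\big)\log\frac{s}{2^m\tau}.
\]
\end{lemma}

\begin{proof}
Take $X',X'',Y$ independent. For each $\theta$, the process
\[
B_\theta:=Y+X'\cos\theta+X''\sin\theta=Y+\tfrac12e^{\mathrm i\theta}Z+\tfrac12e^{-\mathrm i\theta}\overline Z
\]
has the law of $B$. The $m$-fold iterated integral of a dyadic interpolation of $B_\theta$ is a trigonometric polynomial in $\theta$ of degree at most $m$. Its values at $2m+1$ fixed angles converge in probability as the mesh tends to zero, and hence so do its coefficients. After flattening, the limit is a trigonometric polynomial $M_\theta$ which has the law of $M$ for each $\theta$. Its coefficient of $e^{\mathrm im\theta}$ is $2^{-m}M(Z)$.

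Fix an outcome for which $\sigma_r(M(Z))\ge s$. Choose matrices $Q_1,Q_2$, each with $r$ orthonormal columns, so that $|\det(Q_1^*M(Z)Q_2)|\ge s^r$. Then $p(\theta):=\det(Q_1^*M_\theta Q_2)$ is a trigonometric polynomial of degree $mr$, whose coefficient of $e^{\mathrm imr\theta}$ has modulus at least $(2^{-m}s)^r$. By Jensen's formula, the geometric mean of $|p|$ is at least this large. Since $|p(\theta)|\le\sigma_1(M_\theta)\cdots\sigma_r(M_\theta)$, we obtain
\[
\frac1{2\pi}\int_0^{2\pi}F_\tau(M_\theta)\,d\theta\ge\frac1{2\pi}\int_0^{2\pi}2\log\frac{|p(\theta)|}{\tau^r}\,d\theta\ge2r\log\frac s{2^m\tau}.
\]
For all other outcomes the left side is non-negative, and its expectation is $\E F_\tau(M)$.
\end{proof}

\subsection{Construction of a Summand}

We use commutators of loops, as in the usual proof of Chow's theorem (see Chapter 7 of \cite{friz_victoir}). By a \emph{loop} we mean a smooth path with compact support in $(0,1)$. A loop has \emph{leading term} $T$ if $T$ is a homogeneous tensor and the signature is $1+T$ plus terms of higher degree. To concatenate $b$ loops, we run them on $b$ equal subintervals of $[0,1]$. Leading terms of equal degree then add.

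Fix $\psi,\chi\in C_c^\infty(0,1)$ with $\psi=1$ on $[\frac13,\frac23]$ and $\int\psi\,d\chi=1$. For vectors $\xi$ and $\zeta$, the loop $\xi\psi+\zeta\chi$ has leading term $[\xi,\zeta]=\xi\otimes\zeta-\zeta\otimes\xi$. Given a vector $\xi$ and a loop $\gamma$, let $\{\xi,\gamma\}$ be the sum of $\xi\psi(2t)$, a copy of $\gamma$ run on $[\frac16,\frac13]$, and a copy of $\gamma$ run backwards on $[\frac23,\frac56]$. If $\gamma$ has signature $\Gamma$ and leading term $T$, then $\{\xi,\gamma\}$ has signature $e^\xi\Gamma e^{-\xi}\Gamma^{-1}$, and so it has leading term $[\xi,T]$.

\begin{proposition}\label{p.loops}
Let $0<\eps<1$. For all large $d$ and all $1\le r\le(1-\eps)d^\kappa$, there is a summand of $B$ whose complexification satisfies
\[
\prob\big(\sigma_r(M(Z))\ge cW(r)\big)\ge1-\eps.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: parameters.} For a small $\omega>0$, split $\reals^d$ into coordinate subspaces $V_1,\ldots,V_m$ of dimension $\lceil\omega d\rceil$ and a remaining subspace $V_0$ of dimension $n$. Put $b:=\lfloor(1-\omega)n/2\rfloor$. We fix $\omega$ so that, for large $d$, we have $b\ge d/4$ and $(1-\omega)(2b)^\kappa\ge(1-\eps)d^\kappa$. Let $L\ge1$ be the least integer with $r\le(1-\omega)(2b)^L$; then $L\le\kappa$. Define
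\[
b_0=\cdots=b_{L-2}:=b,\qquad b_{L-1}:=\left\lceil\frac r{2(1-\omega)(2b)^{L-1}}\right\rceil\le b,
\]
and $\lambda_j:=(b_j\cdots b_{L-1})^{-1}$. The number being rounded up exceeds $\frac12$. It follows that $\lambda_j\ge cd^j/r$ for $j<L$, and so
\begin{equation}\label{e.lambda}
\prod_{j<L}\lambda_j^{2H}\ge c\,w(r).
\end{equation}

\emph{Step 2: the path.} All vectors $\xi_P,\zeta_P$ below are independent standard Gaussian vectors in $V_0$. Let $\gamma_1$ be the concatenation of $b_0$ loops $\xi_P\psi+\zeta_P\chi$; we say that these vectors have generation $0$. For $1\le j<L$, let $\gamma_{j+1}$ be the concatenation of $b_j$ loops $\{\xi_P,\{\zeta_P,\gamma_{j,P}\}\}$. Here the $\gamma_{j,P}$ are independent copies of $\gamma_j$, and the new vectors $\xi_P,\zeta_P$ have generation $j$. The leading term $T_j$ of $\gamma_j$ has degree $2j$, and
\begin{equation}\label{e.lie}
T_1=\sum_{P=1}^{b_0}[\xi_P,\zeta_P],\qquad T_{j+1}=\sum_{P=1}^{b_j}\big[\xi_P,[\zeta_P,T_{j,P}]\big].
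\end{equation}

Fix disjoint intervals $K_1<\cdots<K_m$, the first $k$ in $(0,\frac13)$ and the others in $(\frac23,1)$. Fix $\varphi_i\in C_c^\infty(0,2)$ which, on $[0,1]$, equals $0$ before $K_i$ and $1$ after it. Let $a>0$ be a small constant. To define $X$, multiply each vector of generation $j$ in $\gamma_L$ by $a\lambda_j^H$, and run the resulting loop on $[\frac13,\frac23]$. Then add $av_i\varphi_i$ for each $i\le k-L$ and each $i>k+L$, where the $v_i$ are further independent standard Gaussian vectors in $V_i$.

The function multiplying a vector of generation $j$ is $a\lambda_j^H$ times a sum of at most $4^L$ bumps. Each bump is an affine reparametrization of $\psi$ or $\chi$ on an interval of length between $c\lambda_j$ and $\lambda_j$. No time is interior to more than two of the intervals of generation $j$. Hence a linear combination $h$ of these functions with coefficients $c_P$, the factor $a$ being omitted, satisfies
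\[
\|h\|_{L^2}^2+\lambda_j^4\|h''\|_{L^2}^2\le C\lambda_j^{2H+1}\sum_Pc_P^2.
\]
Each $\varphi_i$ satisfies the same bound with $\lambda=1$. The coordinates of $X$ are independent, so Lemma~\ref{l.summand} shows that $X$ is a summand of $B$ for some $a=a(H,m)>0$.

\emph{Step 3: singular values.} The path $Z$ has the same form as $X$, with complex Gaussian vectors, for which we keep the same notation. Each concatenation in the construction has a matrix $\Xi$, of size $n\times2b_j$, whose columns are its vectors $\xi_P,\zeta_P$. There are at most $Ld^\kappa$ such matrices. By Lemma~\ref{l.gauss}, with probability tending to one, all of them satisfy $s(\Xi)\ge c\sqrt d$, and $|v_i|\ge c\sqrt d$ for every $i$. We work on this event.

Regard $T_j$ as a matrix by cutting its words in the middle. Define $\rho_1:=2b_0$ and $\rho_{j+1}:=2b_j(\rho_j-n^{j-1})$. We claim that every copy of $T_j$ has at least $\rho_j$ singular values of size at least $(cd)^j$. For $j=1$ this follows from \eqref{e.smin}, because $T_1=\Xi O\Xi^T$ with $O$ orthogonal. For the inductive step we expand, omitting tensor product signs:
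\[
\big[\xi,[\zeta,T]\big]=-(\xi T\zeta+\zeta T\xi)+(\xi\zeta T+T\zeta\xi).
\]
Summed over $P$, the first bracket is, up to permutations of rows and columns, $(\Xi\otimes I)\mathcal D(\widetilde\Xi\otimes I)^T$. Here $\widetilde\Xi$ is $\Xi$ with $\xi_P$ and $\zeta_P$ interchanged, and $\mathcal D$ is block diagonal with each $T_{j,P}$ occurring twice. By \eqref{e.smin}, this matrix has at least $2b_j\rho_j$ singular values of size at least $(cd)^{j+1}$. In each term of the second bracket, the cut leaves only $j-1$ letters of $T_{j,P}$ on one side. These terms therefore have total rank at most $2b_jn^{j-1}$, and the claim follows from \eqref{e.weyl}.

Since $2b_0\cdots2b_{j-1}\ge(d/2)^j$ for $j<L$, the recursion gives
\[
\rho_L\ge(1-C/d)\prod_{j<L}2b_j\ge(1-\omega)\prod_{j<L}2b_j\ge r.
\]
Finally, consider the words whose middle positions $k-L+1,\ldots,k+L$ carry letters of $V_0$, while every other position $i$ carries a letter of $V_i$. By Chen's identity, the corresponding submatrix of $M(Z)$ is the flattening of
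\[
a^m\Big(\prod_{j<L}\lambda_j^{2H}\Big)\,v_1\otimes\cdots\otimes v_{k-L}\otimes T_L\otimes v_{k+L+1}\otimes\cdots\otimes v_m.
\]
By the claim and \eqref{e.lambda}, its $r$-th singular value is at least $cW(r)$.
\end{proof}

\subsection{The Lower Bound}

From now on $0<\eps\le\frac14$, and $r_*:=\lfloor(1-\eps)^{\kappa+1}d^\kappa\rfloor$.

\begin{proposition}\label{p.conc}
There is a constant $C_0$ with the following property. If $0<t<1$, $1\le r\le r_*$ and $\tau=tW(r)$, then with probability at least $1-C_td^{-1/(8m)}$,
\[
F_\tau(M)\ge2(1-\eps)r\log(1/t)-C_0r.
\]
Here $C_t$ may depend on $t$, but $C_0$ does not.
\end{proposition}

\begin{proof}
Let $F^{(n)}$ be the value of $F_\tau$ on the submatrix of words in the letters $1,\ldots,n$. It is non-decreasing in $n$, and $F^{(d)}=F_\tau(M)$. Put $n_0:=\lceil(1-\eps)d\rceil$, so that $r\le(1-\eps)n_0^\kappa$. Replacing $d$ by $n_0$ changes $W(r)$ by a bounded factor. Lemma~\ref{l.compare} and Proposition~\ref{p.loops}, applied in dimension $n_0$, therefore give
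\begin{equation}\label{e.mean}
\E F^{(n_0)}\ge2(1-\eps)r\log(c/t),
\end{equation}
with $c$ independent of $t$. (The inequality is trivial if $t>c$.)

In the sum defining $F_\tau$, use $\log(1+x^2)\le Cx^{1/(2m)}$ for $j\le r$ and $\log(1+x^2)\le x^2$ for $j>r$. With $p:=8m+1$, Corollary~\ref{c.upper} and \eqref{e.regular} give
\[
\|F_\tau(M_{i,a})\|_{L^p}\le C_t\Big(d^{-\frac1{4m}}\sum_{j\le r}\sqrt{\frac rj}+\frac1d\sum_{j>r}\frac{r^2}{j^2}\Big)\le C_t\,r\,d^{-\frac1{4m}},
\]
and in the same way $\E F^{(d)}\le C_tr$. By the latter bound, we can choose $n$ with $n_0<n\le d$ for which $D:=F^{(n)}-F^{(n-1)}$ satisfies $\E D\le C_tr/d$. Removing the letter $n$ from one position at a time shows that $0\le D\le\sum_iF_\tau(M_{i,n})$. H\"older's inequality now yields
\[
\E D^2\le(\E D)^{1-\frac1{8m}}(\E D^p)^{\frac1{8m}}\le C_t\,r^2d^{-1-\frac1{8m}}.
\]

The Efron--Stein inequality (Theorem 3.1 of \cite{blm}) states that a function $f$ of independent variables satisfies $\Var f\le\sum_a\E(f-f_a)^2$, whenever $f_a$ does not depend on the $a$-th variable. Take $f=F^{(n)}$, as a function of $B^1,\ldots,B^n$, and obtain $f_a$ by omitting the letter $a$. By symmetry,
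\[
\Var F^{(n)}\le n\,\E D^2\le C_t\,r^2d^{-1/(8m)}.
\]
Hence $F_\tau(M)\ge F^{(n)}\ge\E F^{(n_0)}-r$ with the stated probability, and \eqref{e.mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainresult}]
The upper bound is in Corollary~\ref{c.upper}, and we work on the event where it holds. Let $r\le r_*$, $\tau=tW(r)$ and $r':=\lceil(1-2\eps)r\rceil$. Suppose that $\sigma_{r'}(M)\le u\tau$ for some $u>0$. By \eqref{e.regular}, $\sigma_j(M)/\tau\le Cg(j/r)/t$ for all $j$. Separating the terms with $j<r'$ from the others, and comparing sums with integrals, we find
\[
\frac{F_\tau(M)}r\le2(1-2\eps)\log\frac1t+C_1+\int_0^\infty\min\left(u^2,\frac{C^2g(x)^2}{t^2}\right)dx,
\]
where $C_1:=\int_0^1\log(1+C^2g(x)^2)\,dx<\infty$. Choose $t$ so that $2\eps\log(1/t)>C_0+C_1+1$. Then choose $u$, by dominated convergence, so that the last integral is at most $1$. With these choices the display contradicts the inequality of Proposition~\ref{p.conc}. Thus $\sigma_{r'}(M)>utW(r)$ whenever that inequality holds.

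Apply this to $r_*$ and to all powers of two below it. The total probability of failure is at most $Cd^{-1/(8m)}\log d$. For each $j\le(1-2\eps)r_*$, one of these values of $r$ satisfies $j\le r'$ and $r\le4j$. Then $\sigma_j(M)\ge utW(r)\ge cW(j)$. Since $\eps$ may be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t.rank}}

\subsection{The Upper Bound}

We decompose the simplex into dyadic boxes, in the manner of Christ and Kiselev \cite{christ_kiselev}, and keep the largest ones. The resulting bound holds for any normalized martingale and does not involve $d$.

\begin{proposition}\label{p.boxes}
If $U$ is a normalized martingale and $r\ge2$, then
\[
\E\,e_r(I_\Delta(U))^2\le C(m)\,r^{-1}(\log r)^{2\nu-2}.
\]
\end{proposition}

\begin{proof}
For $t\in\Delta$ and $1\le i<m$, let $2^{-n_i}$ be the length of the smallest dyadic interval containing $t_i$ and $t_{i+1}$. Put $n_0=n_m:=0$. Let $Q_i$ be the dyadic interval of length $2^{-1-\max(n_{i-1},n_i)}$ containing $t_i$. Then $Q_1<\cdots<Q_m$, and the $n_i$ are constant on $Q_1\times\cdots\times Q_m$. These boxes therefore partition $\Delta$. The integral over a box is a tensor product of $m$ increments of $U$.

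Put $v:=\sum_{i=1}^m\max(n_{i-1},n_i)$ and $y:=\sum_{i=1}^m\min(n_{i-1},n_i)$. The box has volume $2^{-v-m}$. Also $\sum_in_i=(v+y)/2$, so the points with a given sequence $(n_i)$ have total volume at most $2^{-(v+y)/2}$.

We count the sequences with given $v$ and $y$. No two consecutive $n_i$ can exceed $y$, so at most $\nu$ of them do. Once the others are chosen, the sum of these large terms is determined, and each is at most $v$. There are thus at most $2^m(y+1)^m(v+1)^{\nu-1}$ sequences. Summing over $y$, the boxes with a given $v$ have total volume at most $C2^{-v/2}(v+1)^{\nu-1}$, and so their number is at most $C2^{v/2}(v+1)^{\nu-1}$.

The boxes with $v\le V$ therefore number at most $C_2\,2^{V/2}(V+1)^{\nu-1}$. The rest of $\Delta$ is a grid set of volume at most $C2^{-V/2}(V+1)^{\nu-1}$. Take the largest $V\ge0$ for which the first quantity is at most $r$. The second is then at most $Cr^{-1}(\log r)^{2\nu-2}$, and \eqref{e.ito} gives the result. If there is no such $V$, then $r$ is bounded and we approximate by zero.
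\end{proof}

Taking $U=B/\sqrt d$ and using \eqref{e.stratito}, we obtain the upper bound in Theorem~\ref{t.rank} for $2\le r\le d$.

\subsection{The Lower Bound}

The argument is one of decoupling and polarization, as in \cite{delapena}. Let $B^{(1)},\ldots,B^{(m)}$ be disjoint blocks of $n:=\lfloor d/m\rfloor$ coordinates of $B$. For $f\in L^2([0,1]^m)$, write
\[
T(f):=\int f\,dB^{(1)}\otimes\cdots\otimes dB^{(m)}.
\]
Then $T(\mathbf 1_\Delta)$ is a subtensor of $S^m$. Let $P_1,\ldots,P_m$ be orthogonal projections in $L^2[0,1]$, and put $T':=T\big((P_1\otimes\cdots\otimes P_m)\mathbf 1_\Delta\big)$. Each $P_i$ is half the difference of the orthogonal operators $I$ and $I-2P_i$. Thus $T'$ is a signed average of $2^m$ tensors, each with the law of $T(\mathbf 1_\Delta)$, and
\begin{equation}\label{e.polar}
\E\,e_{2^mr}(T')\le\E\,e_r(S^m).
\end{equation}

Divide $[0,1]$ into $\lceil m/2\rceil$ equal intervals $J_1<J_2<\cdots$. The Volterra kernel $\mathbf 1_{\{t<t'\}}$ on $J_s\times J_s$ has singular values $\beta_j=2|J_s|/((2j-1)\pi)$. For $s\le\nu$, let $P_{2s-1}$ and $P_{2s}$ project onto its first $\lfloor n/2\rfloor$ singular functions in $t$ and in $t'$, respectively. If $m$ is odd, let $P_m$ project onto the indicator of the last interval. Then $T'=N_1\otimes\cdots\otimes N_\nu$, with one more Gaussian vector as a factor if $m$ is odd. Here $N_s=\Xi_s\operatorname{diag}(\beta_j)\,\Xi_s'^{\,T}$, where $\Xi_s$ and $\Xi_s'$ are standard Gaussian matrices of size $n\times\lfloor n/2\rfloor$. By Lemma~\ref{l.gauss} and \eqref{e.smin}, with probability at least $\frac12$ we have $\sigma_j(N_s)\ge cd/j$ for all $s$ and all $j\le n/2$, and the extra vector has length at least $c\sqrt d$.

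Arrange $T'$ as a matrix $N$ whose rows are indexed by the positions $1,3,\ldots,2\nu-1$. This is a Kronecker product. On the event above, it has a singular value of size at least $cd^{m/2}/(j_1\cdots j_\nu)$ for each choice of $j_1,\ldots,j_\nu\le n/2$. For $K\ge2$, the number of tuples of positive integers with $j_1\cdots j_\nu\le K$ is at least $cK(\log K)^{\nu-1}$. Take $K=C_3r/(\log r)^{\nu-1}$, with $C_3$ so large that this number is at least $2^{m+1}r$. If $r\le cd$ with $c$ small, then $K\le n/2$. A sum of $2^mr$ elementary tensors gives a matrix of rank at most $2^mr$, and so
\[
e_{2^mr}(T')^2\ge\sum_{j>2^mr}\sigma_j(N)^2\ge\frac{c\,r\,d^m}{K^2}\ge c\,d^m\frac{(\log r)^{2\nu-2}}r.
\]
Together with \eqref{e.polar}, this proves Theorem~\ref{t.rank}. \qed

\section{Appendix}

\subsection{Limits of the Largest Singular Values}

Let $s_1\ge s_2\ge\cdots$ be the singular values of the operator on $L^2[0,1]$ with kernel
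\[
a(u)\,\mathbf 1_{\{u<v\}}\,b(v),\qquad a(u)^2:=\frac{u^{k-1}}{(k-1)!},\quad b(v)^2:=\frac{(1-v)^{l-1}}{(l-1)!}.
\]

\begin{proposition}\label{p.top}
For Brownian motion,
\[
\E\sum_{r\ge1}\big(d^{-m/2}\sigma_r(M)-s_r\big)^2\le Cd^{-1/2}.
\]
\end{proposition}

\begin{proof}
The map $f\mapsto\mathbf 1_{\{t_1<\cdots<t_k\}}f(t_k)/a(t_k)$ is an isometry of $L^2[0,1]$ into $L^2([0,1]^k)$, and there is a similar isometry for the last $l$ variables. They show that the $s_r$ are the singular values of the kernel $\mathbf 1_\Delta$ on $[0,1]^k\times[0,1]^l$.

Take $N$ cells, where $N$ is a power of two between $\sqrt d$ and $2\sqrt d$. Let $A\subset\Delta$ be the set on which all the variables lie in different cells; then $\vol(\Delta\setminus A)\le C/N$. Let $K\in(\reals^N)^{\otimes m}$ represent $\mathbf 1_A$ in the basis of normalized indicators of cells. We have $I_A(B)=G^{\otimes m}K$, where $G$ is a standard Gaussian $d\times N$ matrix.

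Put $P:=(G^TG/d)^{1/2}$. By the polar decomposition, the flattenings of $d^{-m/2}I_A(B)$ and $P^{\otimes m}K$ have the same non-zero singular values. Outside an event of probability $2e^{-x^2/2}$, all singular values of $G$ lie within $\sqrt N+x$ of $\sqrt d$ (Theorem II.13 of \cite{davidson_szarek}). Hence $\E|P^{\otimes m}K-K|^2\le CN/d$. By Mirsky's inequality, the $\ell^2$ distance between two sequences of singular values is at most the Hilbert--Schmidt distance between the operators. Using also \eqref{e.ito} and \eqref{e.stratito}, we bound the expectation in the statement by $C(1/N+N/d+1/d)$.
\end{proof}

\subsection{Gaussian Summands of Fractional Brownian Motion}

\begin{lemma}\label{l.summand}
Let $(\varphi_P)$ be a finite family in $C_c^\infty(0,\infty)$, divided into at most $K$ subfamilies. Suppose that for each subfamily there is $\lambda>0$ such that all linear combinations $h=\sum c_P\varphi_P$ of its members satisfy
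\[
\|h\|_{L^2}^2+\lambda^4\|h''\|_{L^2}^2\le K\lambda^{2H+1}\sum c_P^2.
\]
Let $G_P$ be independent standard normal variables. Then there are $a=a(H,K)>0$ and a continuous process $Y$, independent of the $G_P$, such that $a\sum_PG_P\varphi_P+Y$ has the law of $B^1$ on $[0,1]$.
\end{lemma}

\begin{proof}
Consider a finite sum $\mu(f)=\sum_s\mu_sf(t_s)$, and put $\tilde\mu(y):=\sum_s\mu_s(e^{\mathrm it_sy}-1)$. The spectral representation of fractional Brownian motion gives
\[
\Var\mu(B^1)=c_H\int_\reals|\tilde\mu(y)|^2|y|^{-2H-1}dy.
\]
Since $h(0)=0$, Fourier inversion gives $\mu(h)=\frac1{2\pi}\int\tilde\mu\,\hat h$. We use the Cauchy--Schwarz inequality and the bound $|y|^{2H+1}\le\lambda^{-2H-1}(1+\lambda^4y^4)$ to obtain
\[
\mu(h)^2\le C\Var\mu(B^1)\int_\reals|y|^{2H+1}|\hat h(y)|^2dy\le CK\Var\mu(B^1)\sum c_P^2.
\]
Taking $c_P=\mu(\varphi_P)$ and summing over the subfamilies, we find that $\sum_P\mu(\varphi_P)^2\le CK^2\Var\mu(B^1)$. For $a^2=1/(CK^2)$, the covariance of $B^1$ minus that of $a\sum G_P\varphi_P$ is therefore positive semidefinite. Let $Y$ be an independent centered Gaussian process with this covariance. Its increments have variance at most that of the increments of $B^1$, so it has a continuous version.
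\end{proof}

\subsection{Rectangular Gaussian Matrices}

The following estimate is standard; we include the usual net argument in order to cover the complex case.

\begin{lemma}\label{l.gauss}
Let $\Xi$ be an $n\times p$ matrix with $p\le(1-\omega)n$. Suppose that its entries are independent standard normal variables, or independent complex variables with independent standard normal real and imaginary parts. Then $\prob(s(\Xi)\le\delta\sqrt n)\le2e^{-n}$ for some $\delta=\delta(\omega)>0$.
\end{lemma}

\begin{proof}
Let $\beta=1$ in the real case and $\beta=2$ in the complex case. By Theorem II.13 of \cite{davidson_szarek}, applied to real and imaginary parts, the operator norm of $\Xi$ is at most $K\sqrt n$ outside an event of probability $e^{-n}$, where $K$ is absolute. Take a $\delta$-net of the unit sphere with at most $(3/\delta)^{\beta p}$ points. If the norm bound holds and $s(\Xi)\le\delta\sqrt n$, then $|\Xi z|\le(K+1)\delta\sqrt n$ for some $z$ in the net. For fixed $z$, the vector $\Xi z$ is standard Gaussian in $\reals^{\beta n}$, so this has probability at most $(C\delta)^{\beta n}$. The union bound gives $(3C\delta^\omega)^{\beta n}$, which is at most $e^{-n}$ for small $\delta$.
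\end{proof}

\end{document}
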